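# A free parametrization of all minimal Andô lifts by the Schur class of the bidisk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball and Sau classified the minimal Andô lifts of a commuting pair of contractions by equivalence classes of operator tuples that solve two equations and satisfy an implicit minimality condition. We replace these tuples by a free parameter. For every commuting pair, the minimal lifts are in explicit bijection with all contractive holomorphic functions on the bidisk acting between two spaces determined by the pair. The lifts produced by commutant lifting are exactly those whose parameter depends on only one variable. For pairs with finite defects, we read the multiplicities and the absolutely continuous spectrum of the lift from its parameter. We also answer two questions of Ball and Sau.

## 1. Known and new results

### 1.1 Background

Let $T_1,T_2$ be commuting contractions on a complex Hilbert space $H$, and put $T=T_1T_2$. An *Andô lift*, or simply a *lift*, is a pair $\mathbf V=(V_1,V_2)$ of commuting isometries on a space $K$, together with an isometry $\Pi:H\to K$ such that $V_j^*\Pi=\Pi T_j^*$. Its *minimal part* is its restriction to $\bigvee_{a,b\ge0}V_1^aV_2^b\Pi H$. The lift is *minimal* if this subspace is $K$. Two lifts are *equivalent* if a unitary intertwines their isometries and their embeddings.

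Lifts exist by Andô's theorem [4]. The minimal lift is unique exactly when one of the factorizations $T_1\cdot T_2$, $T_2\cdot T_1$ is regular, a criterion due to Ando, Ceauşescu and Foiaş [5]. Families of lifts come from commutant liftings, which were parametrized in [7]; see also Li and Timotin [15]. Particular lifts are constructed in [2, 11] and, recently, in [13].

The best classification of *all* minimal lifts known to me is Theorem C of Ball and Sau [9]. It uses *Type I tuples* $(\mathcal F,\Lambda,P,Y)$. Here $P$ is an orthogonal projection and $Y$ is a unitary on a Hilbert space $\mathcal F$, and $\Lambda$ is an isometry from the defect space of $T^*$ into $\mathcal F$. The operator $\Gamma=\Lambda(I-TT^*)^{1/2}$ must satisfy
$$
P^\perp Y\Gamma+PY\Gamma T^*=\Gamma T_1^*,\qquad
Y^*P\Gamma+Y^*P^\perp\Gamma T^*=\Gamma T_2^*. \tag{1}
$$
Each such tuple defines a lift, and the tuple is *minimal* when that lift is. Theorem C says that minimal lifts, up to equivalence, correspond bijectively to minimal Type I tuples, up to unitary coincidence.

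This parameter is not free. One must solve (1), decide which solutions are minimal, and pass to a quotient. Theorem 1 below removes all three steps.

### 1.2 The parameter and the model

Put
$$\Delta_j=(I-T_jT_j^*)^{1/2},\qquad \mathcal D_j=\overline{\Delta_jH},\qquad \mathcal D=\mathcal D_1\oplus\mathcal D_2 .$$
Define $L,L':H\to\mathcal D$ by
$$Lh=\Delta_1h\oplus\Delta_2T_1^*h,\qquad L'h=\Delta_1T_2^*h\oplus\Delta_2h .$$
Then $\|Lh\|^2=\|L'h\|^2=\|h\|^2-\|T^*h\|^2$. Hence $LT^{*n}h\to0$, and $U_0Lh=L'h$ defines a unitary $U_0:\overline{LH}\to\overline{L'H}$. Set
$$\mathcal N=\mathcal D\ominus\overline{LH},\qquad \mathcal N'=\mathcal D\ominus\overline{L'H}.$$
These spaces vanish exactly when $T_1\cdot T_2$, respectively $T_2\cdot T_1$, is regular [17, §VII.3]. Our parameter set is the full Schur class
$$\mathscr S=\{S:\mathbb D^2\to B(\mathcal N,\mathcal N')\ \text{holomorphic},\ \|S(z,w)\|\le1\}.$$

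On any space with two summands indexed by $1,2$, write $P_1,P_2$ for the projections onto them, and put $Z=zP_1+wP_2$. For $S\in\mathscr S$ define functions with values in $B(\mathcal D)$:
$$\Omega_S=U_0\oplus S,\qquad G_S=(I-Z\Omega_S)^{-1}=\sum_{m,n\ge0}G_{mn}z^mw^n,$$
$$F_S=G_S+G_S^*-I=G_S^*(I-\Omega_S^*Z^*Z\Omega_S)G_S\ge0. \tag{2}$$

Let $\mu$ be normalized Haar measure on $\mathbb T^2$. On $\mathcal D$-valued trigonometric polynomials define the positive semidefinite form
$$\langle p,q\rangle_S=\lim_{t\uparrow1}\int_{\mathbb T^2}\langle F_S(t\zeta_2,t\bar\zeta_1)p(\zeta),q(\zeta)\rangle\,d\mu(\zeta).$$
The limit exists because only finitely many Fourier coefficients are involved. Denote the Hausdorff completion by $L^2(\sigma_S)$, and the closure of the polynomials in $\zeta_1,\zeta_2$ by $P^2(\sigma_S)$. The notation refers to the operator-valued Clark measure $\sigma_S$ of $Z\Omega_S$ in the coordinates $(z,w)=(\zeta_2,\bar\zeta_1)$.

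Finally, Lemma 5 provides commuting unitaries $W_1,W_2$ on a space $\mathcal R$ and a map $\rho:H\to\mathcal R$. They do not depend on $S$, and $\mathcal R=0$ when $T^{*n}\to0$ strongly.

### 1.3 New results

**Theorem 1.** Let $(T_1,T_2)$ be any commuting pair of contractions.

(a) For every $S\in\mathscr S$, the formulas
$$K_S=P^2(\sigma_S)\oplus\mathcal R,\qquad V_j=M_{\zeta_j}\oplus W_j,\qquad 
\Pi_Sh=\Big(\sum_{n\ge0}(\zeta_1\zeta_2)^nLT^{*n}h\Big)\oplus\rho h$$
define a minimal Andô lift $\mathbf V^S$.

(b) Every minimal Andô lift is equivalent to $\mathbf V^S$ for exactly one $S\in\mathscr S$.

(c) The mixed moments of $\mathbf V^S$ are given by
$$
\sum_{m,n\ge0}z^mw^n\,\Pi_S^*V_2^{*m}V_1^n\Pi_S
=(I-wT_1)^{-1}\big(I+w\Delta_1(P_1G_S|_{\mathcal D_2})\Delta_2\big)(I-zT_2^*)^{-1}. \tag{3}
$$

Minimal commuting unitary dilations are the minimal unitary extensions of minimal lifts, so $\mathscr S$ parametrizes them too. The uniqueness criterion of [5] is the case where $\mathscr S$ is a single point.

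A lift *comes from commutant lifting over $T_1$* if $K_1=\bigvee_nV_1^n\Pi H$ is invariant under $V_2^*$. This means that one first lifts $T_2$ to a contraction commuting with the minimal isometric lift $V_1|_{K_1}$ of $T_1$, and then lifts the resulting pair. Commutant lifting over $T_2$ is defined symmetrically.

**Theorem 2.** The lift $\mathbf V^S$ comes from commutant lifting over $T_1$ if and only if $S$ is independent of $z$. It comes from commutant lifting over $T_2$ if and only if $S$ is independent of $w$.

Thus, whenever the minimal lift is not unique, there are minimal lifts that neither form of commutant lifting produces.

For a square rational inner function $S$, let $n_1(S)$ be the largest McMillan degree of a slice $S(\cdot,w)$ with $|w|=1$. Define $n_2(S)$ in the same way from the slices $S(z,\cdot)$.

**Theorem 3.** Suppose $d_j=\dim\mathcal D_j<\infty$ for $j=1,2$. Then $r=\dim\mathcal N=\dim\mathcal N'$; assume $r\ge1$. The following hold for $\mathbf V^S=(V_1,V_2)$.

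(a) Both spaces $\ker V_j^*$ are finite-dimensional if and only if $S$ is rational inner. In that case
$$\dim\ker V_j^*=d_j+n_j(S),\qquad j=1,2.$$

(b) If $T^{*n}\to0$ strongly, then $p(V_1,V_2)=0$ for some nonzero polynomial $p$ if and only if $S$ is rational inner.

(c) The $\mu$-absolutely continuous part of $(M_{\zeta_1},M_{\zeta_2})$ on $L^2(\sigma_S)$ has multiplicity $\operatorname{rank}(I-S^*S)(\zeta_2,\bar\zeta_1)$ at almost every $\zeta$. In particular, $\sigma_S$ is singular if and only if $S$ is inner.

(d) Every minimal lift is a limit, in all moments, of minimal lifts with both $\ker V_j^*$ finite-dimensional.

Ball and Sau ask whether every Type I tuple is *special* [9, §4.3], and whether every *irreducible* tuple is minimal [9, §4.1]. These terms are recalled in Section 7.

**Theorem 4.** (a) Every Type I tuple is special.

(b) All irreducible Type I tuples of a given pair are minimal if and only if $\mathcal N=\mathcal N'=0$. For $T_1=T_2=0$ on $\mathbb C$ there is an irreducible, non-minimal Type I tuple with $\dim\mathcal F=4$.

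**Sources of the method.** The unitary $U$ in Section 4 is that of Berger, Coburn and Lebow [10]. Section 2 repackages the Douglas-model construction of [9]. Describing unitary extensions by Schur functions goes back to Arov and Grossman [6]. For transfer functions and scattering on the bidisk see [1, 8], and for scalar Clark measures see [12]. The proof of Theorem 1 uses neither Andô's theorem nor Agler's realization theorem.

## 2. Building lifts

**Lemma 5.** There are commuting unitaries $W_1,W_2$ on a space $\mathcal R$ and an operator $\rho:H\to\mathcal R$ such that
$$\|\rho h\|=\lim_n\|T^{*n}h\|,\qquad W_j^*\rho=\rho T_j^*, \tag{4}$$
and $\bigcup_nW^n\rho H$ is dense in $\mathcal R$, where $W=W_1W_2$. If commuting unitaries $W_1',W_2'$ and an operator $\rho'$ also satisfy (4), there is an isometry $\tau$ with $\tau\rho=\rho'$ and $\tau W_j=W_j'\tau$.

*Proof.* Let $\rho=(\lim T^nT^{*n})^{1/2}$, the limit being strong. We have $\|\rho T_j^*h\|\le\|\rho h\|$ and $\|\rho T_1^*T_2^*h\|=\|\rho h\|$. Hence the maps $\rho h\mapsto\rho T_j^*h$ define commuting isometries on $\overline{\rho H}$. Extend them to commuting unitaries $W_j^*$ [17, §I.6]. Then
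$$W^n\rho=W^{n+1}\rho T^*,\qquad W_1W^n\rho=W^{n+1}\rho T_2^*,\qquad W_2W^n\rho=W^{n+1}\rho T_1^* .$$
So the spaces $W^n\rho H$ increase, and the closure $\mathcal R$ of their union reduces both $W_j$. The same identities hold for the primed data. Therefore $W^n\rho h\mapsto W'^n\rho'h$ is well defined, isometric and intertwining. ∎

**Lemma 6.** Let $M_1,M_2$ be commuting isometries on a space $\mathcal P$. Let $\ell_j:H\to\ker M_j^*$ be operators with $\|\ell_jh\|=\|\Delta_jh\|$ and
$$\ell:=\ell_1+M_1\ell_2T_1^*=\ell_2+M_2\ell_1T_2^*. \tag{5}$$
Put $M=M_1M_2$. Then $V_j=M_j\oplus W_j$ and $\Pi h=\big(\sum_{n\ge0}M^n\ell T^{*n}h\big)\oplus\rho h$ define a lift on $\mathcal P\oplus\mathcal R$. Moreover,
$$(I-V_jV_j^*)\Pi=\Pi-V_j\Pi T_j^*=\ell_j. \tag{6}$$

*Proof.* By (5), $\ell h\in\ker M^*$ and $\|\ell h\|=\|Lh\|$. So the series $\Pi_0h=\sum M^n\ell T^{*n}h$ has orthogonal terms and squared norm $\|h\|^2-\|\rho h\|^2$. Thus $\Pi$ is an isometry.

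Using both expressions in (5), we get $\ell-M_1\ell T_1^*=\ell_1-M\ell_1T^*$. Hence
$$\Pi_0h-M_1\Pi_0T_1^*h=\sum_{n\ge0}\big(M^n\ell_1T^{*n}h-M^{n+1}\ell_1T^{*(n+1)}h\big)=\ell_1h,$$
because $\|\ell_1T^{*n}h\|\le\|LT^{*n}h\|\to0$. Also $\rho=W_1\rho T_1^*$. Therefore $\Pi-V_1\Pi T_1^*=\ell_1$. Applying $V_1^*$ gives $V_1^*\Pi=\Pi T_1^*$, and (6) follows for $j=1$. The case $j=2$ is symmetric. ∎

## 3. Proof of Theorem 1(a)

Fix $S\in\mathscr S$. Multiplication by $\zeta_j$ is unitary on $L^2(\sigma_S)$. Reading off Fourier coefficients in (2), we obtain for $x,y\in\mathcal D$
$$
\langle\zeta_1^nx,\zeta_2^my\rangle_S=\langle G_{mn}x,y\rangle\quad(m,n\ge0),\qquad
\langle\zeta_1^a\zeta_2^bx,y\rangle_S=0\quad(a,b\ge1). \tag{7}
$$
The identity $G_S=I+Z\Omega_SG_S$ gives
$$G_{00}=I,\qquad G_{10}=P_1\Omega_S(0),\qquad G_{01}=P_2\Omega_S(0),\qquad P_1G_{0n}=0\quad(n\ge1). \tag{8}$$

For $y\in\mathcal D$ put $y^\#=\zeta_2P_1y+\bar\zeta_1P_2y$. The two summands are orthogonal by (7), so $\|y^\#\|_S=\|y\|$. By (7) and (8),
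$$\langle x,y^\#\rangle_S=\langle G_{10}x,P_1y\rangle+\langle G_{01}x,P_2y\rangle=\langle\Omega_S(0)x,y\rangle .$$
Take $x=Lh$ and $y=L'h=\Omega_S(0)x$. Since $\|x\|=\|y\|$, it follows that $\|x-y^\#\|_S=0$. Thus, in $L^2(\sigma_S)$,
$$Lh=\zeta_2(\Delta_1T_2^*h\oplus0)+\bar\zeta_1(0\oplus\Delta_2h). \tag{9}$$

Let $\mathcal P=P^2(\sigma_S)$, let $M_j$ be multiplication by $\zeta_j$ on $\mathcal P$, and define
$$\ell_1h=\Delta_1h\oplus0,\qquad \ell_2h=\bar\zeta_1(0\oplus\Delta_2h).$$
Equation (9) shows that $\ell_2h\in\mathcal P$ and that (5) holds with $\ell=L$. The second formula in (7) gives $\ell_2h\perp\zeta_2\mathcal P$. It also gives $\ell_1h\perp\zeta_1^a\zeta_2^b\mathcal D$ for $a,b\ge1$. For $a\ge1$ and $b=0$ the same orthogonality follows from $P_1G_{0a}=0$. Hence $\ell_1h\perp\zeta_1\mathcal P$. By Lemma 6, $\mathbf V^S$ is a lift.

By (6), the space of its minimal part contains $\ell_1H$ and $\zeta_1\ell_2H$. It therefore contains all constants, and so all of $\mathcal P$. Since it contains $\Pi_SH$, it then contains $\rho H$, and hence $\mathcal R$. The lift is minimal. ∎

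## 4. The parameter of a lift

### 4.1 Colligations

A *colligation* consists of Hilbert spaces $X_1,X_2$ and a unitary $U$ with $UL=L'$, acting on
$$E=E_1\oplus E_2,\qquad E_j=\mathcal D_j\oplus X_j.$$
Put $X=X_1\oplus X_2$ and write
$$U=\begin{bmatrix}D&C\\B&A\end{bmatrix}\ \text{ on }\mathcal D\oplus X,\qquad \Omega=D+C(I-ZA)^{-1}ZB .$$

For $x\in\mathcal D$ and $\xi=(I-AZ)^{-1}Bx$ we have $U(x+Z\xi)=\Omega x+\xi$. So
$$\|\Omega x\|^2=\|x\|^2+\|Z\xi\|^2-\|\xi\|^2\le\|x\|^2 .$$
Also $DL=L'$ and $BL=0$, so $\Omega L=L'$. A contraction that maps one subspace unitarily onto another maps the orthogonal complement of the first into that of the second. Hence $\Omega=U_0\oplus S$ for a unique $S\in\mathscr S$, which we call the *parameter* of $U$. It is the transfer function of the unitary $U:\mathcal N\oplus X\to\mathcal N'\oplus X$. The Schur complement formula gives
$$P_{\mathcal D}(I-ZU)^{-1}|_{\mathcal D}=(I-Z\Omega)^{-1}=G_S. \tag{10}$$

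Every lift has a colligation. To construct it, regard $H$ as a subspace of $K$ and put
$$V=V_1V_2,\qquad Q_j=I-V_jV_j^*,\qquad E_j=\ker V_j^* .$$
Since $\|Q_jh\|=\|\Delta_jh\|$, we identify $\Delta_jh$ with $Q_jh$. Then $E_j=\mathcal D_j\oplus X_j$, where $X_j=E_j\cap H^\perp$. On the external direct sum $E=E_1\oplus E_2$ define $J,J':E\to K$ by
$$J(x_1\oplus x_2)=x_1+V_1x_2,\qquad J'(x_1\oplus x_2)=V_2x_1+x_2 .$$
Both are isometries with range $\ker V^*$, because
$$I-VV^*=Q_1+V_1Q_2V_1^*=V_2Q_1V_2^*+Q_2 .$$
Their adjoints are
$$J^*k=Q_1k\oplus Q_2V_1^*k,\qquad J'^*k=Q_1V_2^*k\oplus Q_2k .$$
Thus $U=J'^*J$ is unitary and $UJ^*=J'^*$. Restricted to $H$, this identity reads $UL=L'$. So $U$ is a colligation.

The next identity is the key step.

**Lemma 7.** For every lift and all $(z,w)\in\mathbb D^2$,
$$J^*(I-zV_2^*)^{-1}(I-wV_1)^{-1}J=(I-ZU)^{-1}.$$

*Proof.* Let $x=x_1\oplus x_2\in E$, $g=(I-wV_1)^{-1}Jx$ and $f=(I-zV_2^*)^{-1}g$. Then $Q_1g=x_1$ and $V_1^*g=x_2+wg$. From $f=g+zV_2^*f$ we get
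$$Q_1f=x_1+zQ_1V_2^*f.$$
Since $V_1^*$ commutes with $V_2^*$ and $V_2^*x_2=0$, we also get $V_1^*f=x_2+wf$. Together these give
$$J^*f=x+ZJ'^*f=x+ZUJ^*f .\qquad∎$$

**Proposition 8.** If the colligation of a lift has parameter $S$, then the minimal part of the lift is equivalent to $\mathbf V^S$. The equivalence maps $P^2(\sigma_S)$ into the shift part of the Wold decomposition of $V$.

*Proof.* Let $K=K_s\oplus K_u$ be that decomposition, with $K_u=\bigcap_nV^nK$. Clearly $V_jK_u\subset K_u$. Also $V_j^*V^{n+1}K\subset V^nK$. Hence $K_u$ reduces $V_1$ and $V_2$, and both are unitary on it.

Let $x,y\in\mathcal D$. Lemma 7 and (10) give $\langle V_1^nJx,V_2^mJy\rangle=\langle G_{mn}x,y\rangle$. Since $V^*Jy=0$, we have $\langle V_1^aV_2^bJx,Jy\rangle=0$ for $a,b\ge1$. After cancelling common isometric factors, every inner product of two vectors of the form $V_1^aV_2^bJx$ is of one of these two types, or is the conjugate of one. Comparison with (7) shows that
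$$\zeta_1^a\zeta_2^bx\mapsto V_1^aV_2^bJx$$
defines an isometry $P^2(\sigma_S)\to K_s$ that intertwines $M_{\zeta_j}$ with $V_j$.

The operator $\rho'=P_{K_u}|_H$ satisfies (4) with the unitaries $V_j|_{K_u}$. Lemma 5 gives an intertwining isometry $\mathcal R\to K_u$ that sends $\rho h$ to $P_{K_u}h$.

Let $\tau:K_S\to K$ be the direct sum of these two isometries. Since $JLh=JJ^*h=(I-VV^*)h$,
$$\tau\Pi_Sh=\sum_{n\ge0}V^n(I-VV^*)V^{*n}h+P_{K_u}h=h .$$
As $\mathbf V^S$ is minimal, the range of $\tau$ is $\bigvee V_1^aV_2^bH$. ∎

### 4.2 Proof of Theorem 1(b)

Existence of $S$ is Proposition 8. For uniqueness, note that
$$J(\Delta_1h\oplus\Delta_2h')=Q_1\Pi h+V_1Q_2\Pi h'.$$
So the numbers $\langle V_1^nJx,V_2^mJy\rangle$, for $x,y\in\mathcal D$, depend only on the equivalence class of the lift.

For $\mathbf V^S$, equation (6) shows that $J|_{\mathcal D}$ is the inclusion of the constants. By (7), these numbers are then $\langle G_{mn}x,y\rangle$. Thus the class of $\mathbf V^S$ determines $G_S$. It therefore determines $\Omega_S=Z^{-1}(I-G_S^{-1})$ for $zw\ne0$, and hence $S$. ∎

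### 4.3 Proof of Theorem 1(c)

By Proposition 8 and part (b), the colligation of $\mathbf V^S$ has parameter $S$. Identify $H$ with $\Pi_SH$. For $h\in H$ put
$$u=(I-zT_2^*)^{-1}h,\qquad f=(I-zV_2^*)^{-1}(I-wV_1)^{-1}h,\qquad g=f-u .$$
Then $g=w(I-zV_2^*)^{-1}V_1(I-wV_1)^{-1}h$. Consequently
$$Q_1g=zQ_1V_2^*g,\qquad V_1^*g=wf=wg+wu .$$
This gives $J^*g=ZUJ^*g+w(0\oplus\Delta_2u)$. By (10),
$$P_{\mathcal D}J^*g=wG_S(0\oplus\Delta_2u).$$

Next, $g=Q_1g+V_1V_1^*g=Q_1g+wV_1f$, so $(I-wV_1)f=u+Q_1g$. Apply $P_H$. We have $P_HV_1=T_1P_H$, and $P_Hx=\Delta_1P_{\mathcal D_1}x$ for $x\in E_1$. Therefore
$$(I-wT_1)P_Hf=u+w\Delta_1P_1G_S(0\oplus\Delta_2u).$$
This is (3). ∎

### 4.4 Two further facts

**Lemma 9.** Every colligation $U$ is the colligation of a lift $\mathbf V^U$ on $H^2(E)\oplus\mathcal R$.

*Proof.* Let $\lambda$ be the variable of $H^2(E)$, and define
$$M_1=(\lambda P_1+P_2)U,\qquad M_2=U^*(P_1+\lambda P_2).$$
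These are commuting isometries with product $M_\lambda$. The kernels of their adjoints are the spaces of constants $E_1$ and $U^*E_2$. Put $\ell_1h=\Delta_1h\oplus0$ and $\ell_2h=U^*(0\oplus\Delta_2h)$. The two expressions in (5) are $L$ and $U^*L'=L$, so Lemma 6 applies. Identify $U^*E_2$ with $E_2$ by $U$. Then $Jx=x$ and $J'x=U^*x$, so $J'^*J=U$. ∎

Write $A_{ij}=P_iA|_{X_j}$.

**Lemma 10.** For the colligation of a minimal lift:

(i) if $x\in X_1$ and $CA_{11}^nx=0$ for all $n\ge0$, then $x=0$;

(ii) if $x\in X_2$ and $B^*A_{22}^{*n}x=0$ for all $n\ge0$, then $x=0$.

*Proof.* We have $P_1U|_{E_1}=V_2^*|_{E_1}$. Under the hypothesis of (i), induction gives $V_2^{*n}x=A_{11}^nx\in X_1$. Since $X_1\perp V_1^aH$ for all $a\ge0$, the vector $x$ is orthogonal to every $V_2^nV_1^aH$. Hence $x=0$. Part (ii) follows in the same way from $P_2U^*|_{E_2}=V_1^*|_{E_2}$. ∎

## 5. Proof of Theorem 2

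Let $\mathbf V=\mathbf V^S$. The space $K_1=\bigvee V_1^nH$ reduces $V_1$ and contains $\mathcal D_1$. Also $E_1\cap K_1^\perp=X_1$. We show that both conditions in the first assertion are equivalent to
$$V_2X_1\subset X_1. \tag{11}$$

**Invariance of $K_1$.** Suppose $V_2^*K_1\subset K_1$, and let $x\in X_1$. Then $V_2x$ and $y=V_1^*V_2x$ lie in $K_1^\perp$. Moreover $V_2^*y=V_1^*x=0$. So $y$ is orthogonal to every $V_1^aV_2^bH$, and $y=0$. Hence $V_2x\in E_1\cap K_1^\perp=X_1$.

Conversely, assume (11). For $k\in K$, the vector $V_2^*V_1k-V_1V_2^*k$ lies in $E_1$. By (11) it is orthogonal to $X_1$, so it lies in $\mathcal D_1\subset K_1$. Induction on $n$ now gives $V_2^*V_1^nH\subset K_1$.

**Independence of $z$.** For $x\in X_1$ we have $Jx=x$ and $JU^*x=V_2x$. Thus (11) says that $U^*X_1\subset X_1$. Equivalently,
$$P_1B=0\quad\text{and}\quad A_{12}=0. \tag{12}$$
The resolvent identity gives
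$$\Omega(z,w)-\Omega(0,w)=zC(I-ZA)^{-1}\beta(w),$$
where
$$\beta(w)=P_1(I-wAP_2)^{-1}B=P_1B+\sum_{n\ge0}w^{n+1}A_{12}A_{22}^nP_2B .$$
So (12) implies that $S$ is independent of $z$.

Conversely, suppose $S$ is independent of $z$. Then $C(I-ZA)^{-1}\beta(w)=0$. Assume $\beta\neq0$, and let $\beta_kw^k$ be its first nonzero term. Dividing by $w^k$ and setting $w=0$ gives $CA_{11}^n\beta_k=0$ for all $n$. This contradicts Lemma 10(i). Hence $\beta=0$. By Lemma 10(ii), the ranges of the operators $A_{22}^nP_2B$ span a dense subspace of $X_2$. Therefore (12) holds.

Finally, interchanging the indices $1$ and $2$ replaces $U$ by $U^*$ and $S(z,w)$ by $S(\bar w,\bar z)^*$. This gives the second assertion. ∎

## 6. Proof of Theorem 3

We use three known results.

* **Kummert's minimality theorem** (see Knese [14, §1]). A square rational inner function $S$ on $\mathbb D^2$ is the transfer function of a unitary matrix with state dimensions $\dim X_j=n_j(S)$. Every finite unitary realization of $S$ has $\dim X_j\ge n_j(S)$.
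* **Boundary values** [16, Chapters 2 and 3]. The Poisson integral of a finite measure on $\mathbb T^2$ converges radially, almost everywhere, to the density of its absolutely continuous part. A nonzero bounded holomorphic function on $\mathbb D^2$ has nonzero radial limits almost everywhere.
* **Approximation** (Alpay, Bhattacharyya, Jindal and Kumar [3, §2]). Every square matrix-valued Schur function on $\mathbb D^2$ is a locally uniform limit of rational inner functions.

**(a)** If $\dim E<\infty$, then $S$ is the transfer function of a finite unitary matrix. So $S$ is rational inner, and
$$\dim E_j\ge d_j+n_j(S). \tag{13}$$

Conversely, let $S$ be rational inner. The direct sum of $U_0$ and Kummert's realization is a colligation with parameter $S$. It acts on a space $\widetilde E$ of dimension $d_1+d_2+n_1(S)+n_2(S)$. By Lemma 9 and Proposition 8, multiplication by $\zeta_1\zeta_2$ on $P^2(\sigma_S)$ is unitarily equivalent to a restriction of the shift on $H^2(\widetilde E)$. By the Beurling–Lax theorem its multiplicity is at most $\dim\widetilde E$. Thus, for $\mathbf V^S$,
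$$\dim E_1+\dim E_2=\dim\ker V^*\le d_1+d_2+n_1(S)+n_2(S).$$
So $E$ is finite-dimensional, and equality holds in (13).

**(b)** Here $\mathcal R=0$, so $V$ is a shift by Proposition 8. Suppose $S$ is rational inner. Then $\dim E<\infty$ by (a). Identify $K_S$ with $H^2(E)$ by $V^nJx\mapsto\lambda^nx$. Since
$$V_1Jx=V_1J'Ux=VJP_1Ux+JP_2Ux,$$
the operator $V_1$ becomes multiplication by $(\lambda P_1+P_2)U$. Put $q(\lambda,s)=\det\big(sI-(\lambda P_1+P_2)U\big)$. By the Cayley–Hamilton theorem, the nonzero polynomial $p(s_1,s_2)=q(s_1s_2,s_1)$ annihilates $(V_1,V_2)$.

Conversely, suppose $p(V_1,V_2)=0$ with $p\ne0$. Since $V_1$ is injective, we may cancel powers of $s_1$ and assume $p(0,\cdot)\ne0$. Put $R=Q_1V_2|_{E_1}$. Then $Q_1V_2=RQ_1$, so $p(0,R)=0$. By minimality, $E_1=\bigvee_nR^n\mathcal D_1$, and this space is therefore finite-dimensional. By symmetry, so is $E_2$. Now apply (a).

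**(c)** The positive matrix measures $F_S(t\zeta_2,t\bar\zeta_1)\,d\mu$ have total mass $I$ and convergent Fourier coefficients. They converge weak-* to the matrix measure $\sigma_S$, and their densities are its Poisson integrals.

The function $\det(I-Z\Omega_S)$ is bounded and holomorphic, and equals $1$ at the origin. Hence $G_S$ has invertible radial limits almost everywhere. By (2), the absolutely continuous part of $\sigma_S$ has density
$$G_S^*\big(0\oplus(I-S^*S)\big)G_S,$$
evaluated at $(\zeta_2,\bar\zeta_1)$. The spectral multiplicity is the rank of this density, which is the rank of $I-S^*S$.

**(d)** Choose rational inner functions $S_k\to S$ locally uniformly. Then $G_{S_k}\to G_S$ locally uniformly. By (3), all mixed moments converge. Every other moment $\Pi^*V_1^{*a}V_2^{*b}V_1^cV_2^d\Pi$ reduces to a mixed moment, to the adjoint of one, or to an operator that is the same for all lifts. By (a), each $\mathbf V^{S_k}$ has the required finiteness property. ∎

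## 7. Proof of Theorem 4

In our notation, a Type I tuple is *special* in the sense of [9, §4.3] if, after a unitary identification,
$$\mathcal F=E,\qquad \Gamma=L',\qquad P=P_1,\qquad Y=U^*$$
for some colligation $U$. The lift that [9] attaches to this tuple is $\mathbf V^U$, conjugated by $I\otimes U$ on $H^2(E)$. A tuple is *irreducible* if no proper closed subspace of $\mathcal F$ contains $\Gamma H$ and is invariant under $Y$, $Y^*$ and $P$.

**(a)** Put $\gamma_1=PY\Gamma$ and $\gamma_2=P^\perp\Gamma$. Multiply the two equations in (1) on the left by $P^\perp$ and by $PY$, respectively. This gives $P^\perp Y\Gamma=\gamma_2T_1^*$ and $P\Gamma=\gamma_1T_2^*$. Hence
$$\Gamma=\gamma_1T_2^*+\gamma_2,\qquad Y\Gamma=\gamma_1+\gamma_2T_1^* . \tag{14}$$

Let $N_j=\gamma_j^*\gamma_j-\Delta_j^2$. The ranges of $\gamma_1$ and $\gamma_2$ are orthogonal, and $\Gamma^*\Gamma=L^*L=L'^*L'$. So (14) yields
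$$T_2N_1T_2^*+N_2=0,\qquad N_1+T_1N_2T_1^*=0 .$$
Thus $N_1=TN_1T^*$. Both $\gamma_1^*\gamma_1$ and $\Delta_1^2$ lie between $0$ and $L^*L$. Consequently
$$|\langle N_1h,h\rangle|=|\langle N_1T^{*n}h,T^{*n}h\rangle|\le\|LT^{*n}h\|^2\to0 .$$
Hence $N_1=0$, and then $N_2=0$.

The maps $\Delta_jh\mapsto\gamma_jh$ therefore embed $\mathcal D_1$ isometrically in $E_1:=P\mathcal F$ and $\mathcal D_2$ isometrically in $E_2:=P^\perp\mathcal F$. Under these embeddings, (14) reads $\Gamma=L'$ and $YL'=L$. So $U=Y^*$ is a colligation, and the tuple is special.

**(b)** By (a) it suffices to consider colligations. A closed subspace that contains $L'H$ and is invariant under $U,U^*,P_1$ contains $P_1LH$ and $P_2L'H$. It therefore contains $\mathcal D$.

Suppose $\mathcal N=\mathcal N'=0$. Then $\mathcal D$ reduces $U$ and $P_1$, so irreducibility forces $E=\mathcal D$. The space of the minimal part of $\mathbf V^U$ contains $J\mathcal D=E$, hence $H^2(E)$, and then $\mathcal R$. The tuple is minimal.

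Suppose instead that $\mathcal N$ or $\mathcal N'$ is nonzero. Take copies $\mathcal N_k$ and $\mathcal N_k'$ $(k\ge1)$ of these two spaces, and let $X$ be their direct sum. Extend $U_0$ to a unitary $U$ on $\mathcal D\oplus X$ by the shifts
$$\mathcal N\to\mathcal N_1\to\mathcal N_2\to\cdots,\qquad\cdots\to\mathcal N_2'\to\mathcal N_1'\to\mathcal N' .$$
If $\mathcal N\ne0$, take $X_1=X$ and $X_2=0$. Otherwise take $X_1=0$ and $X_2=X$. The tuple is irreducible, since the spaces $U^n\mathcal D$, $n\in\mathbb Z$, span $E$. In the first case, the nonzero vectors of $\mathcal N_1$ violate Lemma 10(i). In the second, those of $\mathcal N_1'$ violate Lemma 10(ii). So the tuple is not minimal.

Finally, let $T_1=T_2=0$ on $\mathbb C$. Let the standard basis vectors $e_1,e_2,e_3,e_4$ of $\mathbb C^4$ span $\mathcal D_1,\mathcal D_2,X_1,X_2$, respectively. Let $U$ be the cycle
$$e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto e_1.$$
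Since $L1=e_1$ and $L'1=e_2$, this is a colligation, and its tuple is irreducible. But $Ce_3=0$ and $A_{11}e_3=0$. By Lemma 10(i), the tuple is not minimal. ∎

## References

1. J. Agler, *On the representation of certain holomorphic functions defined on a polydisc*, Oper. Theory Adv. Appl. 48 (1990).
2. J. Agler, J. E. McCarthy, *Distinguished varieties*, Acta Math. 194 (2005).
3. D. Alpay, T. Bhattacharyya, A. Jindal, P. Kumar, *A dilation theoretic approach to approximation by inner functions*, arXiv:2203.10936.
4. T. Andô, *On a pair of commutative contractions*, Acta Sci. Math. (Szeged) 24 (1963).
5. T. Ando, Z. Ceauşescu, C. Foiaş, *On intertwining dilations II*, Acta Sci. Math. (Szeged) 39 (1977).
6. D. Z. Arov, L. Z. Grossman, *Scattering matrices in the theory of unitary extension of isometric operators*, Math. Nachr. 157 (1992).
7. Gr. Arsene, Z. Ceauşescu, C. Foiaş, *On intertwining dilations VIII*, J. Operator Theory 4 (1980).
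8. J. A. Ball, C. Sadosky, V. Vinnikov, *Scattering systems with several evolutions and multidimensional input/state/output systems*, Integral Equations Operator Theory 52 (2005).
9. J. A. Ball, H. Sau, *Dilation and Model Theory for Pairs of Commuting Contractions*, arXiv:2308.07589. A book version appeared as Cambridge Tracts in Mathematics 236 (2026). Statements and questions are cited from the arXiv version; I have not seen the book's text.
10. C. A. Berger, L. A. Coburn, A. Lebow, *Representation and index theory for C\*-algebras generated by commuting isometries*, J. Funct. Anal. 27 (1978).
11. B. K. Das, J. Sarkar, *Ando dilations, von Neumann inequality, and distinguished varieties*, J. Funct. Anal. 272 (2017).
12. E. Doubtsov, *Clark measures on the torus*, arXiv:1909.01944.
13. S. Jana, S. Pal, *On a minimal Andô dilation for a pair of strict contractions*, arXiv:2603.26321.
14. G. Knese, *Kummert's approach to realization on the bidisk*, arXiv:1907.13191.
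15. W. S. Li, D. Timotin, *The central Ando dilation and related orthogonality properties*, J. Funct. Anal. 154 (1998).
16. W. Rudin, *Function Theory in Polydiscs*, Benjamin, 1969.
17. B. Sz.-Nagy, C. Foias, H. Bercovici, L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed., Springer, 2010.
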